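\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Sob}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ly}{Y^\star}
\newcommand{\lv}{V^\star}

\title{Volatility inference when almost all observations are outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $d$-dimensional semimartingale is recorded at $n$ equidistant times. Each record is clean with probability $p$ and is otherwise an unmarked outlier drawn from an unknown density. We determine how small $p$ can be. If $p\gg n^{-d/(d+2)}(\log n)^4$, a modified Gaussian quasi-likelihood estimator, which uses neither $p$ nor the outlier law, has the same mixed normal limit as the estimator of an oracle who knows the clean records. The outliers may be chosen adaptively, provided their conditional densities are bounded and Lipschitz. For independent replacement outliers we show that the exponent $d/(d+2)$ is sharp. In dimension one the minimax rate is exactly $\min\{1,(np)^{-1/2}+(np^2)^{-1}\}$, so consistent estimation is possible if and only if $p\gg n^{-1/2}$. In higher dimensions, oracle efficiency gives way to inconsistency within a logarithmic range of $p$.
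\end{abstract}

\maketitle

\section{Introduction}

Let $\ly$ be a $d$-dimensional It\^o semimartingale whose diffusion coefficient $\sigma(X^\star_t,\ly_t,\theta)$ is known up to a parameter $\theta$, and let $(X^\star,\ly)$ be recorded at the times $t_j=j/n$, $1\le j\le n$. Each record is clean with probability $p=p_n$. Otherwise it is an outlier, and nothing marks it as such. An oracle who knew the clean records would have about
\[
m=np
\]
observations and could estimate $\theta$ at rate $m^{-1/2}$. This paper asks how small $p$ can be before the statistician falls behind the oracle, and what remains possible after that.

The closest earlier work is of three kinds.
\begin{itemize}
\item \textit{Thresholds and quantiles.} Discarding large increments removes finite-activity jumps \cite{Man,InaYos}. Some jump-robust variation measures are also known to tolerate finitely many outliers \cite{COP}.
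\item \textit{Divergence-based quasi-likelihoods.} Eguchi and Masuda \cite{EM} proved asymptotic mixed normality of density-power and H\"older-based estimators under jumps and a number of spikes that stays bounded as $n\to\infty$. Their simulations contaminate $1\%$ or $5\%$ of the sample, which their theorem does not cover. For ergodic diffusions see \cite{LeeSon,NakShi}. These contrasts use adjacent increments, of which only about $np^2$ are clean.
\item \textit{Paths in clutter.} Information bounds for tracking a target among false detections appear in \cite{NWB}, and detection thresholds for curves and paths in \cite{ADH,ACHZ}. The papers \cite{KL,MN} relate the tracking of a random walk in a noisy field to directed polymers, and predict the tracking error by numerical and physical arguments. These works concern the presence or position of the path, not its volatility.
\end{itemize}

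Our results are easiest to read for $p=n^{-\beta}$, Brownian $\ly$, and independent replacement outliers with a positive, bounded, Lipschitz density. The best possible accuracy is then as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
 & oracle efficiency & rate $n^{-(1-2\beta)}$ & no consistent estimator\\ \hline
$d=1$ & $\beta<1/3$ & $1/3\le\beta<1/2$ & $\beta\ge1/2$\\
$d\ge2$ & $\beta<d/(d+2)$ & --- & $\beta>d/(d+2)$
\end{tabular}
\end{center}
The upper bounds hold for stochastic regression models with jumps and corrupted covariates. The first column includes every fixed contamination fraction below one. It rests on a general principle (Theorem \ref{thm:transfer}): sums over consecutive clean records can be reproduced from the contaminated data, although the clean records are not identified exactly.

Several tools are borrowed. Screening a record by its neighbours is in the spirit of \cite{BG}, and subtracting a side band with negative weights is common in particle physics \cite{PD}. Our tracker is an exponentially weighted forecaster \cite{CL}. Moment conditions built from the generator go back to \cite{HS}. The lower bound uses moments of order below $1+2/d$, as in the study of the heat equation with L\'evy noise \cite{CK,BCL}, together with Glaeser's inequality \cite{Gla}.

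Section \ref{sec:model} sets up the model. Section \ref{sec:main} defines the estimators and states the results. Appendix \ref{app:aux} contains three lemmas, and Appendix \ref{app:proofs} proves the theorems.

\subsection*{Basic notation and convention}
The letters $c,C$ denote positive constants that may change from line to line and never depend on $n$ or $p$. We write $A^{\otimes2}=AA^\top$ and $A[B]=\tr(A^\top B)$. The norm $|\cdot|$ is Euclidean and $|\cdot|_\infty$ is the maximum norm. The $N_d(0,A)$ density is $\phi(\cdot;A)$. A \emph{cell of side $r$} is a cube $r(z+[0,1)^d)$ with $z\in\Z^d$. Its \emph{neighbours} are the $3^d$ cells that touch it, itself included.

\section{Volatility regression model with heavy contamination}\label{sec:model}

\subsection{Setup and assumptions}
On a filtered probability space $(\Omega,\F,(\F_t)_{t\le1},P)$, let $\lv=(X^\star,\ly)$ take values in $\R^{d'}\times\R^d$, $d'\ge0$, and satisfy
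\begin{align*}
\ly_t&=\ly_0+\int_0^t\mu_s\,ds+\int_0^t\sigma(\lv_{s-},\theta_0)\,dw_s+J_t,\\
X^\star_t&=X^\star_0+\int_0^t\mu'_s\,ds+\int_0^t\sigma'_{s-}\,dw'_s+J'_t.
\end{align*}
Here $w,w'$ are possibly correlated Wiener processes, and $\theta_0$ lies in a bounded convex domain $\Theta\subset\R^{d_0}$. Put $S=\sigma^{\otimes2}$ and fix a constant $K\ge1$.

\begin{ass}[Dynamics]\label{A:dyn}
The function $\sigma$ and all its derivatives are bounded, and $S\ge K^{-1}I_d$. The processes $\mu,\mu',\sigma'$ are adapted, c\`adl\`ag and bounded by $K$, and $|\ly_0|\le K$. The process $(J,J')$ is a sum of jumps of size at most $K$, whose counting process has intensity at most $K$.
\end{ass}

\begin{ass}[Identifiability]\label{A:id}
Almost surely,
\[
\chi:=\inf_{\theta\ne\theta_0}|\theta-\theta_0|^{-2}\int_0^1|S(\lv_t,\theta)-S(\lv_t,\theta_0)|^2dt>0 .
\]
\end{ass}

The \emph{labels} $B_1,\dots,B_n$ are i.i.d.\ Bernoulli$(p)$, independent of $\F$, and unobserved. We observe
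\[
V_j=(X_j,Y_j)=B_j\lv_{t_j}+(1-B_j)\Xi_j,\qquad \Xi_j=(\Xi^X_j,\Xi^Y_j).
\]
We use two models for the outliers $\Xi_j$.

\begin{ass}[Adaptive outliers]\label{A:L}
Given $\F$, all the labels, $\Xi_1,\dots,\Xi_{j-1}$ and $\Xi^X_j$, the variable $\Xi_j^Y$ has a density that is bounded by $K$ and $K$-Lipschitz. In addition, $O_p(1)$ of the resulting records may afterwards be overwritten by arbitrary values.
\end{ass}

\begin{ass}[Replacement outliers]\label{A:R}
The $\Xi_j$ are i.i.d., independent of $\F$ and of the labels, and $\Xi^Y_j$ has a density bounded by $K$.
\end{ass}

Assumption \ref{A:L} allows an adversary who sees the whole path and all labels, as long as independent Gaussian noise of a fixed size is added to each response that it chooses. The corrupted covariates are unrestricted. It also covers the additive Gaussian spikes simulated in \cite{EM}. Assumption \ref{A:R} is the classical replacement model \cite{MY} and requires no smoothness.

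\subsection{Preliminary observation}
Some restriction on the outliers is necessary. Suppose $p=1/2$, $\ly=\sqrt\theta\,w$, and the outliers are read from an independent Brownian motion of variance $\theta'$. Then the law of the data is symmetric in $(\theta,\theta')$.

The relevant scale is suggested by a rough count. After a clean record, the next one arrives about $1/m$ later, at distance about $m^{-1/2}$. The corresponding space-time box holds about $nm^{-1-d/2}=\eta^{-d/2}$ outliers, where
\begin{equation}\label{eta}
\eta:=mp^{2/d}=np^{1+2/d}.
\end{equation}
For large $\eta$, most clean records can thus be recognized. For small $\eta$, the path is visible only as a slight excess of points.

\subsection{The oracle's Gaussian quasi-likelihood}
Let $h=(h_{ij})_{i<j}$ be non-random measurable functions of $v=(x,y)$ and $v'=(x',y')$, with values in a separable Hilbert space. The sum of $h$ over consecutive clean records is
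\begin{equation}\label{oracle}
F_n^\circ(h)=\sum_{i<j}B_iB_j\prod_{i<l<j}(1-B_l)\;h_{ij}(\lv_{t_i},\lv_{t_j}).
\end{equation}
Put $L=\log n$ and $z=(y'-y)/\sqrt{t_j-t_i}$. The choice
\begin{equation}\label{gq}
h_{ij}(v,v';\theta)=-\tfrac12\big\{\log\det S(v,\theta)+S(v,\theta)^{-1}[z^{\otimes2}]\big\}\,1(|z|\le L)
\end{equation}
gives the oracle's Gaussian quasi-likelihood $\HH^\circ_n(\theta)$, with a threshold for jumps; compare \cite{GJ}. The associated information matrix is
\[
\mathcal I_{ab}=\frac12\int_0^1\tr\big(S^{-1}(\partial_{\theta_a}S)S^{-1}(\partial_{\theta_b}S)\big)(\lv_t,\theta_0)\,dt .
\]
It is a.s.\ positive definite, because $\mathcal I\ge c\chi I_{d_0}$.

\section{Robustified contrast functions}\label{sec:main}

\subsection{Signed labels}
Set
\[
r=n^{-1/(d+2)},\qquad \ell=\lfloor nr^2/L^2\rfloor,\qquad \mathsf s=(10r,0,\dots,0)\in\R^d .
\]
A cell of side $r$ is \emph{busy at $j$} if it contains at least $L$ of the $Y_i$ with $\max(1,j-\ell)\le i<j$. The \emph{gate} $G_j$ is the union of the neighbours of the busy cells. Define
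\[
(e_j,\tilde V_j)=\begin{cases}
(+1,\,V_j)&\text{if }Y_j\in G_j,\\
(-1,\,(X_j,Y_j-\mathsf s))&\text{if }Y_j\notin G_j\text{ and }Y_j-\mathsf s\in G_j,\\
(0,\,V_j)&\text{otherwise.}
\end{cases}
\]
An outlier is almost as likely to fall in the side band $G_j+\mathsf s$ as in the gate, so its sign is nearly centred. We therefore put the signs in place of the labels in \eqref{oracle}:
\begin{equation}\label{Fhat}
\hat F_n(h)=\sum_{i<j}e_ie_j\prod_{i<l<j}(1-e_l)\;h_{ij}(\tilde V_i,\tilde V_j).
\end{equation}
Let $\HH_n(\theta)$ be \eqref{Fhat} with the kernel \eqref{gq}, and let $\hat\theta_n$ maximize it over $\overline\Theta$. Neither $p$ nor the outlier law enters this definition.

\subsection{A contrast for invisible paths}\label{sec:track}
When $\eta$ is small we work with blocks. Choose an integer $b\ge1$ and $\ve\in(0,1)$, and put
\[
\delta=\sqrt{b/n},\qquad b'=\lceil\ve^3b\rceil,\qquad N=\lfloor n/(3b)\rfloor .
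\]
Block $k$ consists of the indices $3b(k-1)<j\le3bk$. It ends at time $s_k=3k\delta^2$.

We first track the path. Index the cells of side $\ve\delta$ by $z\in\Z^d$. Let $D_k(z)$ be the number of $Y_j$ in cell $z$ among the last $b'$ indices of block $k$, minus the number among its first $b'$ indices. Let $\rho(z)=3^{-d}2^{-\sum_i|z_i|}$, a probability on $\Z^d$. Starting from the point mass $\pi_0$ at the origin, define
\begin{equation}\label{filter}
W_k(z)=1+\frac{(D_k(z)^+)^2}{b'\delta^d},\qquad
\pi_k(z)=\frac{(\pi_{k-1}*\rho)(z)\,W_k(z)}{A_k},
\end{equation}
where $A_k$ normalizes $\pi_k$ to a probability. Let $\hat y_k$ be $\ve\delta$ times a coordinatewise median of $\pi_k$.

Next put
\[
\Psi_1(S,\zeta)=-\phi(\zeta;I_d+S),\quad
\Psi_3(S,\zeta)=-\tfrac12S[\partial_\zeta^2\phi(\zeta;I_d)],\quad
\Psi_2=-\Psi_1-\Psi_3 .
\]
Write $a(j)\in\{1,2,3\}$ for the third of its block in which $j$ lies. Let $\check\theta_n$ maximize over $\overline\Theta$ the contrast
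\begin{equation}\label{LL}
\LL_n(\theta)=\sum_{k=1}^{N-1}\ \sum_{j\in\text{block }k+1}\Psi_{a(j)}\Big(S(V_j,\theta),\frac{Y_j-\hat y_k}{\delta}\Big).
\end{equation}
Since $\Psi_1+\Psi_2+\Psi_3=0$, replacement outliers contribute mean zero, whatever their law.

\subsection{Main results}
The first two theorems concern the range
\begin{equation}\label{range}
p_n\,n^{d/(d+2)}/(\log n)^4\to\infty .
\end{equation}

\begin{thm}[Reproducing the oracle]\label{thm:transfer}
Suppose Assumptions \ref{A:dyn} and \ref{A:L} and \eqref{range} hold. Put $\bar\ell=\lceil L^2/p\rceil$. If $\|h_{ij}\|\le H_n$ whenever $j-i\le\bar\ell$, then
\[
\|\hat F_n(h)-F_n^\circ(h)\|=O_p\big(H_n\,n^{1/(d+2)}\big).
\]
This remains true if $\sigma(\lv_{s-},\theta_0)$ is replaced by any bounded predictable process.
\end{thm}

\begin{thm}[Oracle efficiency]\label{thm:clt}
Suppose Assumptions \ref{A:dyn}, \ref{A:id} and \ref{A:L} and \eqref{range} hold. Then, $\F$-stably in law,
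\[
\sqrt m\,(\hat\theta_n-\theta_0)\longrightarrow\mathcal I^{-1/2}Z,
\]
where $Z\sim N(0,I_{d_0})$ is independent of $\F$. Moreover, $-m^{-1}\partial_\theta^2\HH_n(\hat\theta_n)\to\mathcal I$ in probability.
\end{thm}

Hence $\{-\partial_\theta^2\HH_n(\hat\theta_n)\}^{1/2}(\hat\theta_n-\theta_0)$ is asymptotically standard normal. This gives confidence sets without knowledge of $p$.

\begin{thm}[Upper bound]\label{thm:rate}
Suppose Assumptions \ref{A:dyn} and \ref{A:R} hold, and let $\alpha\in(0,1)$. There are $\ve,M,C>0$, depending only on $\alpha,K,\sigma,\Theta$ and the dimensions, with the following property. If
\begin{equation}\label{delta}
m\delta^2\ge M,\qquad np^2\delta^{2-d}\ge M,\qquad \delta\le1/M,
\end{equation}
then $P(|\check\theta_n-\theta_0|>C\delta)\le\alpha+P(\chi<\alpha)$.
\end{thm}

For the converse we use the simplest submodel. Let $\ly=\sqrt\theta\,w$, where $w$ is a $d$-dimensional Wiener process and $\theta\in(1,2)$. Let the outliers satisfy Assumption \ref{A:R} with a \emph{known} positive continuous density $g$, and let $p$ be known. Fix $\alpha\in(0,1/2)$. The minimax rate $\mathcal R_n$ is the infimum of all $R$ for which some estimator $T$ satisfies $\sup_\theta P_\theta(|T-\theta|>R)\le\alpha$.

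\begin{thm}[Lower bound]\label{thm:lower}
There is $c=c(\alpha,d,g)>0$ such that, for all $n$ and all $p\in(0,1]$,
\[
\mathcal R_n\ge
\begin{cases}
c\min\{1,\ m^{-1/2}\max(1,\eta^{-1/2})\},&d=1,\\
c\min\{1,\ m^{-1/2}e^{c/\eta}\},&d\ge2.
\end{cases}
\]
\end{thm}

\begin{cor}[Minimax rates]\label{cor}\leavevmode
\begin{enumerate}
\item If $d=1$, then uniformly in $n$ and $p$,
\[
\mathcal R_n\asymp\min\Big\{1,\ \frac1{\sqrt{np}}+\frac1{np^2}\Big\}.
\]
A uniformly consistent estimator exists if and only if $\sqrt n\,p_n\to\infty$.
\item If $d\ge2$, then $\mathcal R_n\asymp\min(1,m^{-1/2})$ for $p\ge Cn^{-d/(d+2)}$. If $p_n=o(n^{-d/(d+2)})$ and $m\to\infty$, then $\sqrt m\,\mathcal R_n\to\infty$. If $p\le c(n\log n)^{-d/(d+2)}$, then $\mathcal R_n\ge c$.
\end{enumerate}
The upper bounds require no knowledge of $g$ beyond the bound $K$.
\end{cor}

In this submodel $m\mathcal I=md/(2\theta^2)$ is the Fisher information when the labels are revealed. So the variance in Theorem \ref{thm:clt} is the efficiency bound.

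\begin{rem}[Integrated volatility]
Take $h_{ij}=(y'-y)^{\otimes2}1(|z|\le L)$, so that $H_n\le2L^4/m$. Theorem \ref{thm:transfer} shows that $\hat F_n(h)$ equals the oracle's truncated realized covariance up to $o_p(m^{-1/2})$, for any bounded stochastic volatility, provided $p\gg n^{-d/(d+2)}(\log n)^8$. Theorem \ref{thm:lower} applies to integrated volatility as well, since it uses only constant volatility.
\end{rem}

\begin{rem}[What is not proved]
For $d\ge2$ we have no matching upper bound in the window $1/\log n\lesssim\eta\lesssim1$. The estimator $\check\theta_n$ needs a lower bound on $p$ in order to choose $\delta$. Theorem \ref{thm:lower} concerns replacement outliers; additive spikes carry information about the path, and it does not apply to them. Our boundedness conditions are stronger than the moment conditions of \cite{EM}. Finally, the tuning constants were chosen to keep the proofs short. They are not meant for moderate samples, and we report no numerical experiments.
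\end{rem}

\appendix

\section{Auxiliary results}\label{app:aux}

Let $\Sob$ be the $L^2$-Sobolev space on $\Theta$ of an integer order larger than $3+d_0/2$. It is a separable Hilbert space that embeds continuously in $C^3(\overline\Theta)$.

We use two standard consequences of Assumption \ref{A:dyn}. First, the Burkholder inequality gives, for $u\le1$,
\begin{equation}\label{incr}
E\Big[\sup_{s\le t\le s+u}|\lv_t-\lv_s|^2\Big|\F_s\Big]\le Cu,\qquad
E\big[\,|\mathsf r_{s,u}|\,\big|\F_s\big]\le Cu,
\end{equation}
where $\mathsf r_{s,u}=\ly_{s+u}-\ly_s-\sigma(\lv_s,\theta_0)(w_{s+u}-w_s)$. Second, a time change and L\'evy's modulus of continuity show that $Y^c=\ly-J$ satisfies
\begin{equation}\label{levy}
\sup_{s\ne t}\frac{|Y^c_t-Y^c_s|}{\sqrt{|t-s|\log(e/|t-s|)}}<\infty\quad\text{a.s.}
\end{equation}

\subsection{Changing one record}
A \emph{configuration} is a sequence $(e_j,v_j)_{j\le n}$ with $e_j\in\{-1,0,1\}$. Let $F$ be the sum \eqref{Fhat} evaluated at a configuration.

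\begin{lem}\label{lem:one}
Suppose $\|h_{ij}\|\le H$, and $h_{ij}=0$ for $j-i>\ell$. For each $l$,
\[
F=F|_{e_l=0}+e_l\Phi_l(v_l),\qquad \sup_v\|\Phi_l(v)\|\le4H\,5^{\kappa}.
\]
Here the function $\Phi_l$ does not depend on $(e_l,v_l)$, and $\kappa$ is the number of $i\ne l$ with $|i-l|\le\ell$ and $e_i=-1$.
\end{lem}

\begin{proof}
The sum $F$ is affine in $e_l$, and only terms with $i\le l\le j$ involve $e_l$. Such a term vanishes if a sign $+1$ other than $e_l$ lies strictly between $i$ and $j$. So $i$ is either $l$, a negative index, or the nearest positive index to the left of $l$. This leaves at most $\kappa+2$ choices, and likewise for $j$. Each coefficient is at most $2^\kappa$ in absolute value, and $(\kappa+2)^22^\kappa\le4\cdot5^\kappa$.
\end{proof}

\subsection{Tracking}
Put $\omega_k=(\ly_{s_k}-\hat y_k)/\delta$.

\begin{lem}\label{lem:track}
Suppose Assumptions \ref{A:dyn} and \ref{A:R} hold, and that \eqref{delta} holds with $M=\ve^{-3}\exp(\ve^{-2})$. For $\ve$ small enough, and with $C$ independent of $\ve$,
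\[
\frac1N\sum_{k=1}^NE\min(1,|\omega_k|^2)\le C\ve .
\]
\end{lem}

\begin{proof}
Put $\Lambda=b'p^2/\delta^d$. By \eqref{delta}, both $\Lambda$ and $b'p$ are at least $\exp(\ve^{-2})$. Also $b'\le2\ve^3b$, $\delta\le\ve^2$ and $N\asymp\delta^{-2}$.

\emph{Step 1: an upper bound on $A_k$.}
Let $O_k(z)$ be the contribution of the outliers to $D_k(z)$. It is independent of $\F$ and of $\pi_{k-1}$, has mean zero, and has variance at most $2Kb'\delta^d$. Among the last $b'$ indices of block $k$, let $C_k$ be the number of clean ones, and let $\mathcal V_k$ be the set of cells visited by $\ly_{t_j}$. Then
\[
D_k(z)^+\le|O_k(z)|+C_k1(z\in\mathcal V_k).
\]
The variable $U_k=\sum_z(\pi_{k-1}*\rho)(z)\{1+2O_k(z)^2/(b'\delta^d)\}$ has mean at most $1+4K$, and
\begin{equation}\label{tr1}
\pi_k(\mathcal V_k^c)\le U_k/A_k,\qquad A_k\le U_k+2\Lambda\{C_k/(b'p)\}^2 .
\end{equation}
In particular, $E\log^+(A_k/\Lambda)\le EA_k/\Lambda\le C$.

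\emph{Step 2: a cell of large weight.}
Let $R_k\in\F$ be the event on which the following hold in the maximum norm:
\begin{itemize}
\item over the last $b'$ indices of the block, $\ly_{t_j}$ stays within $\ve\delta$ of $\ly_{s_k}$;
\item over the first $b'$ indices, it stays within $\ve\delta$ of $\ly_{s_{k-1}}$;
\item $|\ly_{s_k}-\ly_{s_{k-1}}|_\infty>4\ve\delta$.
\end{itemize}
By \eqref{incr}, the first two conditions fail with probability at most $C\ve$. By \eqref{incr} and ellipticity, the third fails with probability at most $C\ve+C\delta/\ve\le C\ve$.

Let $z_k$ maximize $D_k$ over the neighbours of the cell of $\ly_{s_k}$. On $R_k$, these $3^d$ cells contain all clean records of the last window and none of the first. The sum of $D_k$ over them is then $C_k+\sum O_k(z)$. By Chebyshev's inequality, this is at least $b'p/2$ outside an event of probability $C/(b'p)+C/\Lambda\le C\ve$. Hence $W_k(z_k)\ge c\Lambda$ with probability at least $1-C\ve$. As $W_k\ge1$,
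\begin{equation}\label{tr2}
E\log W_k(z_k)\ge(1-C\ve)\log\Lambda-C .
\end{equation}

\emph{Step 3: a lower bound on $A_k$.}
Unrolling \eqref{filter} writes $\prod_kA_k$ as a sum over all sequences of cells. Keeping only the sequence $(z_k)$, with $z_0=0$, gives
\[
\prod_{k=1}^NA_k\ge\prod_{k=1}^N\rho(z_k-z_{k-1})W_k(z_k).
\]
By \eqref{incr}, $E|z_k-z_{k-1}|\le C/\ve$ for $k\ge2$, and $E|z_1|\le C/(\ve\delta)\le CN/\ve$. With \eqref{tr2}, this gives
\[
\frac1N\sum_kE\log(A_k/\Lambda)\ge-C\ve\log\Lambda-C/\ve .
\]
By Step 1, the average of $E\log^-(A_k/\Lambda)$ is therefore at most $C\ve\log\Lambda+C/\ve$. Markov's inequality yields
\[
\frac1N\sum_kP(A_k\le\sqrt\Lambda)\le C\ve+\frac{C}{\ve\log\Lambda}\le C\ve .
\]
By \eqref{tr1}, $N^{-1}\sum_kE\pi_k(\mathcal V_k^c)\le C\ve+C/\sqrt\Lambda\le C\ve$. On $R_k\cap\{\pi_k(\mathcal V_k^c)<1/2\}$, each coordinate of the median lies within the range of that coordinate on $\mathcal V_k$, so $|\omega_k|_\infty\le2\ve$. The claim follows.
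\end{proof}

\subsection{The information in one block}
In this subsection $\ell\ge1$ is any integer and $\tau=\ell/n$. Fix a cube $Q\subset\R^d$ and a point $x_0$. Under $E_g$, let $Y_1,Y_2,\dots$ be i.i.d.\ with density $g$. For complex $\theta$ with $\Re\theta>0$, put
\[
\varphi_j(x)=(2\pi\theta j/n)^{-d/2}\exp\{-n|x|^2/(2\theta j)\}.
\]
By analytic continuation, $\varphi_i*\varphi_j=\varphi_{i+j}$. Define $u_1=\varphi_1(\cdot-x_0)$ and
\begin{equation}\label{rec}
u_{j+1}=\{(1-p1_Q)u_j\}*\varphi_1+p\,1_Q(Y_j)\frac{u_j(Y_j)}{g(Y_j)}\,\varphi_1(\cdot-Y_j).
\end{equation}
Each $u_j(x)=u_j(x;\theta)$ is holomorphic in $\theta$, and is nonnegative for real $\theta$.

\begin{lem}\label{lem:block}
Let $a\in(0,1/2]$ be such that $q:=1+2(1-a)/d\le2$. There are $c_0\in(0,1)$ and $C$, depending only on $d,Q,g$, such that
\begin{equation}\label{weak}
\eta^{1-a}(m\tau)^a\le c_0a
\end{equation}
implies, for $\theta,\theta'\in[5/4,7/4]$,
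\[
E_g\int\Big(\sqrt{u_\ell(x;\theta)}-\sqrt{u_\ell(x;\theta')}\Big)^2dx\le C|\theta-\theta'|^2 .
\]
\end{lem}

\begin{proof}
\emph{Step 1: moments at complex $\theta$.}
Let $|\theta-3/2|\le1$. Then $|\varphi_j(x)|\le C(n/j)^{d/2}e^{-n|x|^2/(5j)}$. Iterating \eqref{rec} gives
\[
u_j(x)=\varphi_j(x-x_0)+p\sum_{i<j}\big\{\xi_{ij}(x)-E_g[\xi_{ij}(x)\mid Y_1,\dots,Y_{i-1}]\big\},
\]
where $\xi_{ij}(x)=1_Q(Y_i)u_i(Y_i)\varphi_{j-i}(x-Y_i)/g(Y_i)$.

The von Bahr--Esseen inequality \cite{vBE} states that $E|\sum D_i|^q\le2\sum E|D_i|^q$ for real martingale differences and $1\le q\le2$. Apply it to the real and imaginary parts. Since $g$ is bounded below on $Q$,
\[
E_g|u_j(x)|^q\le C|\varphi_j(x-x_0)|^q+Cp^q\sum_{i<j}\int|\varphi_{j-i}(x-y)|^q\,E_g|u_i(y)|^q\,dy .
\]
Put $\mathsf w(x)=e^{|x-x_0|/\sqrt\tau}$, $\gamma_j=\int\mathsf w\,E_g|u_j|^q$ and $k_j=(j/n)^{a-1}$. Because $d(q-1)/2=1-a$, we have $\int|\varphi_j(x)|^qe^{|x|/\sqrt\tau}dx\le Ck_j$ for $j\le\ell$. Also $\mathsf w(x)\le\mathsf w(y)e^{|x-y|/\sqrt\tau}$. Hence, for some $C_1\ge1$,
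\[
\gamma_j\le C_1k_j+C_1p^q\sum_{i<j}k_{j-i}\gamma_i,\qquad j\le\ell .
\]
Splitting the next sum at $j/2$ and using \eqref{eta}, we get
\[
p^q\sum_{i<j}k_{j-i}k_i\le4k_j\,p^q\sum_{i\le\ell}k_i\le4k_j\frac{p^qn\tau^a}{a}=4k_j\frac{\eta^{1-a}(m\tau)^a}{a}.
\]
With $c_0=1/(8C_1)$, induction on $j$ gives $\gamma_j\le2C_1k_j$. By H\"older's inequality and $q-1\le1$,
\begin{equation}\label{L1}
E_g\int|u_\ell|\le\gamma_\ell^{1/q}\Big(\int\mathsf w^{-1}\Big)^{(q-1)/q}
\le C\big(\tau^{a-1}\tau^{d(q-1)/2}\big)^{1/q}=C .
\end{equation}

\emph{Step 2: Glaeser's argument.}
Fix the data and $x$, and write $u(\theta)=u_\ell(x;\theta)$. By Cauchy's formula, $u$ and $|u''|$ are bounded on $[1,2]$ by
\[
\mathsf M=C\oint_{|\theta-3/2|=1}|u(\theta)|\,|d\theta| .
\]
By \eqref{L1}, $E_g\int\mathsf M\,dx\le C$. For $\theta\in[5/4,7/4]$ and $0\le s\le1/4$, nonnegativity of $u$ and Taylor's formula give
\[
0\le u(\theta)-s|u'(\theta)|+\mathsf Ms^2/2 .
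\]
Taking $s=\frac14\sqrt{u(\theta)/\mathsf M}$ shows that $|u'|\le C\sqrt{\mathsf Mu}$ where $u>0$; at a zero of $u$ we have $u'=0$. So $\sqrt u$ is $C\sqrt{\mathsf M}$-Lipschitz on $[5/4,7/4]$. Squaring and integrating proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:transfer}}
Distances in this proof are in the maximum norm. We use the dynamics only through \eqref{levy} and the finiteness of the number of jumps. Note that
\[
nr^{d+2}=1,\qquad \ell r^d\le L^{-2},
\]
and that $\bar\ell\le\ell$ for large $n$, by \eqref{range}. By tightness, we may restrict to an event on which the number of jumps and the number of overwritten records are at most a constant $\nu$.

\subsubsection{A good event}
Let $\Gamma_j=\{\ly_t:\max(0,t_j-\ell/n)\le t\le t_j\}$, and let $\mathcal T_j$ be its closed $12r$-neighbourhood. Let $\Omega_n$ be the event on which:
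\begin{enumerate}
\item[(a)] $Y^c$ oscillates by at most $r/2$ on every interval of length $\ell/n$;
\item[(b)] all jumps of $\ly$ exceed $30r$, and the jump times are more than $\ell/n$ apart;
\item[(c)] any $\bar\ell$ consecutive indices include at least $L^2/2$ clean ones.
\end{enumerate}
This event depends only on $\F$ and the labels. We have $P(\Omega_n)\to1$: use \eqref{levy} for (a), and the Chernoff bound $ne^{-L^2/8}$ for (c). On $\Omega_n$, the set $\Gamma_j$ consists of one or two pieces of diameter at most $r/2$, at distance more than $29r$ from each other. In particular, $\mathcal T_j$ has volume at most $Cr^d$.

Put $\kappa_n=\lceil L/\log L\rceil$, and add the following condition on the data before overwriting:
\begin{enumerate}
\item[(d)] among any $2\ell+1$ consecutive indices, at most $\kappa_n$ outliers lie in any one cell, and at most $\kappa_n$ outliers satisfy $\Xi_j^Y\in\mathcal T_j$.
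\end{enumerate}
Condition successively and take a union bound over $(\kappa_n+1)$-tuples of indices. On $\Omega_n$, the probability that (d) fails is then at most $2n(C\ell r^d)^{\kappa_n}\le2n(C/L^2)^{\kappa_n}\to0$.

Assume (a)--(d) and let $n$ be large. Both before and after overwriting, the following hold.
\begin{enumerate}
\item[(i)] Each busy cell contains an intact clean record, since $\kappa_n+\nu<L$. So $G_j$ lies within $2r$ of $\Gamma_j$. It follows that $G_j$ and $G_j+\mathsf s$ are disjoint subsets of $\mathcal T_j$, and that $\ly_{t_j}\notin G_j+\mathsf s$.
\item[(ii)] An intact clean record $j$ has sign $+1$, unless it is among the first $\lceil2^dL\rceil+\nu$ clean records after time $0$ or after a jump. Indeed, in all other cases its window contains at least $2^dL$ intact clean records on the same piece of $\Gamma_j$; use (c) if the window is complete and free of jumps. These records occupy at most $2^d$ cells, all neighbours of the cell of $Y_j$, and one of those cells is busy.
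\end{enumerate}
Thus at most $CL$ clean indices fail to have sign $+1$. By (c), any $\bar\ell$ consecutive indices include one with $e_j=B_j=1$. The terms with $j-i>\bar\ell$ therefore vanish in both \eqref{oracle} and \eqref{Fhat}. From now on we set $h_{ij}=0$ for such pairs, so that Lemma \ref{lem:one} applies with $H=H_n$.

\subsubsection{An ideal configuration}
Let $\mathcal H_j$ be generated by $\F$, all the labels and $\Xi_1,\dots,\Xi_j$. Let $G'_j$ be the gate before overwriting, if $\Omega_n$ holds and that gate lies within $2r$ of $\Gamma_j$. Otherwise let $G_j'$ be empty. Then $G'_j$ is $\mathcal H_{j-1}$-measurable, has volume at most $Cr^d$, and is disjoint from $G'_j+\mathsf s$.

Define a configuration $(e_j',v_j')$ as follows. A clean index receives $(1,\lv_{t_j})$. An outlier receives the sign and shifted value determined by $\Xi_j$ and $G'_j$. Let $F'$ be the corresponding sum.

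Under (a)--(d), this configuration differs from the observed one at no more than $CL$ indices, not counting indices where both signs are zero. These are the overwritten indices, the exceptions in (ii), and the outliers in $\mathcal T_j$ that come within $\ell$ steps after an overwritten index. Change them one at a time. At each stage, any $2\ell+1$ consecutive indices carry at most $\kappa_n+\nu$ negative signs. Lemma \ref{lem:one} gives
\[
\|\hat F_n(h)-F'\|\le CL\,5^{\kappa_n+\nu}H_n=n^{o(1)}H_n=o(H_n/r).
\]

\subsubsection{Cancellation of the outliers}
Let $F^{(l)}$ be $F'$ with the signs of all outliers of index larger than $l$ set to zero. Then $F^{(0)}=F^\circ_n(h)$ and $F^{(n)}=F'$. By Lemma \ref{lem:one},
\[
D_l:=F^{(l)}-F^{(l-1)}=(1-B_l)\,e'_l\,\Phi_l(v'_l).
\]
Here $\Phi_l$ is $\mathcal H_{l-1}$-measurable and bounded by $4H_n5^{\kappa(l)}$, where $\kappa(l)$ counts the negative signs among the $\ell$ indices before $l$. Each sign is negative with conditional probability at most $Cr^d$. Hence $E\,25^{\kappa(l)}\le(1+Cr^d)^\ell\le C$.

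Let $g_l$ be the conditional density in Assumption \ref{A:L}. For an outlier,
\[
E[D_l\mid\mathcal H_{l-1},\Xi^X_l]=\int_{G'_l}\Phi_l(\Xi^X_l,y)\{g_l(y)-g_l(y+\mathsf s)\}\,dy .
\]
Since $g_l$ is bounded and Lipschitz,
\[
E\big\|E[D_l\mid\mathcal H_{l-1}]\big\|\le CH_nr^{d+1},\qquad E\|D_l\|^2\le CH_n^2r^d .
\]
Split $\sum_lD_l$ into its predictable and martingale parts. This gives
\[
E\|F'-F_n^\circ(h)\|\le CH_n\big(nr^{d+1}+\sqrt{nr^d}\big)=2CH_n/r .\qquad\square
\]

\subsection{Proof of Theorem \ref{thm:clt}}
Regard \eqref{gq} as an $\Sob$-valued kernel, so that $H_n\le CL^2$. By Theorem \ref{thm:transfer} and \eqref{range},
\begin{equation}\label{equiv}
\|\HH_n-\HH_n^\circ\|_\Sob=O_p(L^2/r)=o_p(\sqrt m).
\end{equation}
It remains to analyse the oracle, which follows standard lines.

\subsubsection{Expansion}
Let $T_0<T_1<\cdots$ be the clean times, and put $\Delta_i=T_i-T_{i-1}$. In probability, $\max_i\Delta_i\to0$, and the measure $m^{-1}\sum_i\delta_{T_i}$ converges weakly to Lebesgue measure on $[0,1]$. The labels are independent of $\F$. Passing to subsequences and conditioning, we may treat the $T_i$ as non-random with these properties.

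Write $S_{i-1}(\theta)=S(\lv_{T_{i-1}},\theta)$ and $S_{i-1}=S_{i-1}(\theta_0)$, and let $E_{i-1}$ denote expectation given $\F_{T_{i-1}}$. Put
\[
z_i=\frac{Y^c_{T_i}-Y^c_{T_{i-1}}}{\sqrt{\Delta_i}},\qquad
Z_i=\sigma(\lv_{T_{i-1}},\theta_0)\frac{w_{T_i}-w_{T_{i-1}}}{\sqrt{\Delta_i}},\qquad
\varrho_i=z_i^{\otimes2}-Z_i^{\otimes2}.
\]
By \eqref{levy}, $\max_i|z_i|=O_p(\sqrt L)$. So removing the jumps and the threshold changes $\HH^\circ_n$ by $O_p(L^2)$ in $\Sob$.

The Burkholder inequality gives $E|z_i-Z_i|^4\le C\Delta_i$, and hence $E|\varrho_i|^2\le C\sqrt{\Delta_i}$. It\^o's formula gives $|E_{i-1}S(\lv_s,\theta_0)-S_{i-1}|\le C\Delta_i$ for $s\in[T_{i-1},T_i]$. In the cross term between drift and martingale parts of $z_i^{\otimes2}$, we may replace $\mu_s$ by $\mu_s-\mu_{T_{i-1}}$ under $E_{i-1}$. Therefore
\[
E|E_{i-1}\varrho_i|\le C(\Delta_i+\beta_i),\qquad
\beta_i^2=E\int_{T_{i-1}}^{T_i}|\mu_s-\mu_{T_{i-1}}|^2ds .
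\]
Since $\mu$ is bounded and c\`adl\`ag, $\sum\beta_i^2\to0$, and so $\sum\beta_i=o(\sqrt m)$. Both the predictable and the martingale part of $\sum_iS_{i-1}(\cdot)^{-1}[\varrho_i]$ are thus $o_p(\sqrt m)$ in $\Sob$. With \eqref{equiv}, we obtain in $\Sob$
\begin{align*}
\HH_n(\theta)={}&-\frac12\sum_i\big\{\log\det S_{i-1}(\theta)+S_{i-1}(\theta)^{-1}[S_{i-1}]\big\}\\
&-\frac12\sum_iS_{i-1}(\theta)^{-1}[Z_i^{\otimes2}-S_{i-1}]+o_p(\sqrt m).
\end{align*}

\subsubsection{Consistency and Hessian matrix}
The second sum is a martingale of size $O_p(\sqrt m)$. As $\lv$ is c\`adl\`ag, $m^{-1}\HH_n$ converges in probability in $C^3(\overline\Theta)$ to
\[
\mathbb Y(\theta)=-\frac12\int_0^1\big\{\log\det S(\lv_t,\theta)+S(\lv_t,\theta)^{-1}[S(\lv_t,\theta_0)]\big\}dt .
\]
We have $\mathbb Y(\theta)-\mathbb Y(\theta_0)\le-c\chi|\theta-\theta_0|^2$ and $\partial_\theta^2\mathbb Y(\theta_0)=-\mathcal I$. This proves consistency and the convergence of the Hessian.

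\subsubsection{Gradient}
Each term of the first sum has zero gradient at $\theta_0$. Hence $m^{-1/2}\partial_\theta\HH_n(\theta_0)=\sum_i\xi_i+o_p(1)$, where
\[
\xi_i=\frac1{2\sqrt m}\big(S^{-1}(\partial_\theta S)S^{-1}\big)(\lv_{T_{i-1}},\theta_0)\,[Z_i^{\otimes2}-S_{i-1}] .
\]
We use Jacod's theorem \cite[Theorem 2.2.15]{JP}. It states that the sum of a martingale difference array converges stably to a centred conditionally Gaussian limit under three conditions. The summed conditional covariances up to each time $t$ must converge to a continuous process, which gives the limiting covariance. A Lindeberg condition must hold. The summed conditional covariances with the increments of $w$, and of any bounded martingale orthogonal to $w$, must tend to zero.

Here $\sum_{T_i\le t}E_{i-1}\xi_i^{\otimes2}$ converges to the integral defining $\mathcal I$, taken over $[0,t]$. Also $\sum_iE|\xi_i|^4=O(1/m)$. The covariance of $\xi_i$ with the increment of $w$ is zero, because $\xi_i$ is even in that increment. Its covariance with a martingale orthogonal to $w$ is zero, because $\xi_i$ is a stochastic integral against $w$. So $\sum_i\xi_i\to\mathcal I^{1/2}Z$ stably. A Taylor expansion of $\partial_\theta\HH_n(\hat\theta_n)=0$ completes the proof. \qed

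\subsection{Proof of Theorem \ref{thm:rate}}
Take $M$ as in Lemma \ref{lem:track}. The constants below do not depend on $\ve$.

\subsubsection{The mean contrast}
For $u\in[0,1]$, $\omega\in\R^d$, values $S,S_0$ of the function $S(\cdot,\cdot)$, and a standard normal vector $Z$, put
\[
\Phi(S;S_0,\omega,u)=\sum_{a=1}^3E\,\Psi_a\big(S,\ \omega+\sqrt{u+a-1}\,S_0^{1/2}Z\big).
\]
For $\xi\in\R^d$, write $x=\frac12S[\xi^{\otimes2}]$ and $x_0=\frac12S_0[\xi^{\otimes2}]$. The Fourier transforms of $\Psi_1,\Psi_2,\Psi_3$ in $\zeta$ are $e^{-|\xi|^2/2}$ times $-e^{-x}$, $e^{-x}-x$ and $x$, respectively. Hence
\[
\Phi=-\frac1{(2\pi)^d}\int\cos(\xi\cdot\omega)\,e^{-|\xi|^2/2-ux_0}(1-e^{-x_0})(e^{-x}+xe^{-x_0})\,d\xi .
\]
The last factor exceeds its value at $x=x_0$ by an amount between $\frac12e^{-\max(x,x_0)}(x-x_0)^2$ and $\frac12(x-x_0)^2$. Also $0\le1-\cos(\xi\cdot\omega)\le\min(2,|\xi|^2|\omega|^2)$. By boundedness and ellipticity,
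\begin{equation}\label{curv}
\Phi(S_0;S_0,\omega,u)-\Phi(S;S_0,\omega,u)\ge|S-S_0|^2\{c-C\min(1,|\omega|^2)\}.
\end{equation}

Define
\[
\bar\Sigma_k(\theta)=\frac1b\sum_{i=1}^b\Phi\big(S(\lv_{s_k},\theta);S(\lv_{s_k},\theta_0),\omega_k,i/b\big),\qquad
\bar\LL=\frac1N\sum_{k=1}^{N-1}\bar\Sigma_k .
\]
The function $v\mapsto|S(v,\theta)-S(v,\theta_0)|^2/|\theta-\theta_0|^2$ is bounded and Lipschitz, uniformly in $\theta$. By \eqref{incr}, its average over the times $s_k$ differs from its integral along $\lv$ by a variable whose supremum over $\theta$ has mean at most $C\delta$. Combining this with \eqref{curv} and Lemma \ref{lem:track}, we get for all $\theta$
\begin{equation}\label{drop}
\bar\LL(\theta_0)-\bar\LL(\theta)\ge(c\chi-R)|\theta-\theta_0|^2,
\end{equation}
where $R\ge0$ does not depend on $\theta$ and $ER\le C\ve$.

\subsubsection{Fluctuations}
The map $(v,\zeta)\mapsto\Psi_a(S(v,\cdot),\zeta)\in\Sob$ is Lipschitz, and its norm is at most $Ce^{-c|\zeta|^2}$. Let $\Sigma_k\in\Sob$ be the inner sum in \eqref{LL}, divided by $bp$. Let $\mathcal G_k$ be generated by $\F_{s_k}$ and by the labels and outliers of the first $k$ blocks.

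Given $\mathcal G_k$, the outlier terms of $\Sigma_k$ are independent. Their means add up to zero, because the three thirds have equal length and $\sum_a\Psi_a=0$. Their sum therefore has second moment at most
\[
\frac{Cb}{(bp)^2}\int e^{-c|y|^2/\delta^2}dy\le\frac{C}{np^2\delta^{2-d}}\le C .
\]
The clean terms are bounded in norm by $C/(bp)$ each, and $bp=m\delta^2\ge1$. So their sum also has second moment at most $C$.

In a clean term, replace $\lv_{t_j}$ by $\lv_{s_k}$ in the first argument of $\Psi_a$. In the second argument, replace $(\ly_{t_j}-\hat y_k)/\delta$ by
\[
\omega_k+\sigma(\lv_{s_k},\theta_0)(w_{t_j}-w_{s_k})/\delta .
\]
By \eqref{incr}, each replacement changes the argument by at most $C\delta$ in conditional mean. Hence $\|E[\Sigma_k\mid\mathcal G_k]-\bar\Sigma_k\|_\Sob\le C\delta$. The centred $\Sigma_k$ are martingale differences, so
\[
\mathsf D:=\big\|(Nbp)^{-1}\LL_n-\bar\LL\big\|_\Sob
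\quad\text{satisfies}\quad E\mathsf D\le C(N^{-1/2}+\delta)\le C\delta .
\]

Since $\LL_n(\check\theta_n)\ge\LL_n(\theta_0)$ and $\Theta$ is convex, \eqref{drop} gives
\[
(c\chi-R)|\check\theta_n-\theta_0|^2\le C\mathsf D\,|\check\theta_n-\theta_0| .
\]
Choose $\ve$ so small that $P(R>c\alpha/2)\le\alpha/2$. Markov's inequality for $\mathsf D$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Compare $\theta=3/2$ with $\theta'=3/2+\Delta$, where $0<\Delta\le1/4$. Put $\alpha'=(1-2\alpha)/4$. If the two laws of the data are within $3\alpha'$ in total variation, then $\mathcal R_n\ge\Delta/2$.

When the labels are revealed, the Kullback--Leibler divergence is at most $Cm\Delta^2$. This gives $\mathcal R_n\ge c\min(1,m^{-1/2})$, which proves the theorem for $\eta$ above any fixed $\eta_0>0$. We now assume that $\eta\le\eta_0$, with $\eta_0$ small.

Choose a cube $Q$ that the path leaves with probability at most $\alpha'$, for all $\theta\le2$. Modify the experiment by replacing each clean record outside $Q$ by an outlier. This moves each law by at most $\alpha'$. It therefore suffices to bound the distance between the modified laws by $\alpha'$.

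Fix $\ell\le n$. At each multiple $j$ of $\ell$, and at $j=n$, reveal $\ly_{t_j}$ in place of $Y_j$. The omitted record can be regenerated without knowing $\theta$, so the distance can only increase. The data now form a Markov chain of $\lceil n/\ell\rceil$ blocks.

Consider a block that starts at the revealed position $x_0$. It consists of $\ell-1$ records and the final position $x$. Its density with respect to $g^{\otimes(\ell-1)}\otimes dx$ is $u_\ell(x;\theta)$. Indeed, given the position $y$, a record has law
\[
(1-p1_Q(y))\,g(y')\,dy'+p1_Q(y)\,\delta_y(dy'),
\]
and \eqref{rec} is the resulting forward recursion.

Suppose \eqref{weak} holds for $\tau=\ell/n$. It then holds for a shorter last block as well. By Lemma \ref{lem:block}, each block has conditional Hellinger affinity at least $1-C\Delta^2$, uniformly in $x_0$. Integrating out the blocks from last to first shows that the whole chain has affinity at least $1-C\Delta^2\lceil n/\ell\rceil$. The total variation distance is thus at most $C\Delta\lceil n/\ell\rceil^{1/2}$.

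It remains to choose $\ell$. Put $c_1=c_0/e$, and take
\[
\begin{array}{lll}
a=1/2,& m\tau_0=c_0^2/(4\eta)&\text{if }d=1,\\[2pt]
a=\eta/c_1,& m\tau_0=\eta\,e^{c_1/\eta}&\text{if }d\ge2 .
\end{array}
\]
In both cases, \eqref{weak} holds with equality at $\tau=\tau_0$. For small $\eta_0$ we have $a\le1/2$, $q\le2$ and $n\tau_0\ge m\tau_0\ge1$. Take $\ell=\lfloor n\min(1,\tau_0)\rfloor$, so that $\lceil n/\ell\rceil\le3\max(1,1/\tau_0)$. We may then choose $\Delta=c\min(1,\sqrt{\tau_0})$. Finally, $\sqrt{\tau_0}\ge c(m\eta)^{-1/2}$ if $d=1$, and $\sqrt{\tau_0}\ge cm^{-1/2}e^{c_1/(4\eta)}$ if $d\ge2$. \qed

\subsection{Proof of Corollary \ref{cor}}
The lower bounds follow from Theorem \ref{thm:lower}. For $d=1$, note that $(m\eta)^{-1/2}=(np^2)^{-1}$. For $d\ge2$, note that $m^{-1/2}e^{c/\eta}\ge1$ when $\eta\log n\le2c$.

For the upper bounds, $\chi=d$ in this submodel, so Theorem \ref{thm:rate} applies uniformly in $\theta$. We may assume $M\ge1$.
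\begin{itemize}
\item For $d=1$, take $b=\lceil nM^2(m^{-1/2}+(np^2)^{-1})^2\rceil$. The first two conditions in \eqref{delta} hold, and $\delta\le\sqrt2M(m^{-1/2}+(np^2)^{-1})$.
\item For $d\ge2$, take $b=\lceil M/p\rceil$. Then $M\le m\delta^2\le2M$ and $np^2\delta^{2-d}\ge(2M)^{1-d/2}\eta^{d/2}$. The last quantity exceeds $M$ when $\eta$ is at least a large constant.
\end{itemize}
If $\delta>1/M$, the claimed bound is trivial because $\Theta$ is bounded. The statement on consistency follows by letting $\alpha\downarrow0$ slowly. \qed

\begin{thebibliography}{99}
\bibitem{ACHZ} E. Arias-Castro, E. J. Cand\`es, H. Helgason and O. Zeitouni. Searching for a trail of evidence in a maze. \emph{Ann. Statist.} 36, 2008.
\bibitem{ADH} E. Arias-Castro, D. L. Donoho and X. Huo. Adaptive multiscale detection of filamentary structures in a background of uniform random points. \emph{Ann. Statist.} 34, 2006.
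\bibitem{vBE} B. von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{BCL} Q. Berger, C. Chong and H. Lacoin. The stochastic heat equation with multiplicative L\'evy noise: existence, moments, and intermittency. arXiv:2111.07988.
\bibitem{BG} C. T. Brownlees and G. M. Gallo. Financial econometric analysis at ultra-high frequency: data handling concerns. \emph{Comput. Statist. Data Anal.} 51, 2006.
\bibitem{CL} N. Cesa-Bianchi and G. Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem{CK} C. Chong and P. Kevei. Intermittency for the stochastic heat equation with L\'evy noise. arXiv:1707.04895.
\bibitem{COP} K. Christensen, R. C. A. Oomen and M. Podolskij. Fact or friction: jumps at ultra high frequency. \emph{J. Financ. Econ.} 114, 2014.
\bibitem{EM} S. Eguchi and H. Masuda. Robustified Gaussian quasi-likelihood inference for volatility. arXiv:2510.02666.
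\bibitem{GJ} V. Genon-Catalot and J. Jacod. Estimation of the diffusion coefficient for diffusion processes: random sampling. \emph{Scand. J. Statist.} 21, 1994.
\bibitem{Gla} G. Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} 13, 1963.
\bibitem{HS} L. P. Hansen and J. A. Scheinkman. Back to the future: generating moment implications for continuous-time Markov processes. \emph{Econometrica} 63, 1995.
\bibitem{InaYos} H. Inatsugu and N. Yoshida. Global jump filters and quasi-likelihood analysis for volatility. \emph{Ann. Inst. Statist. Math.} 73, 2021.
\bibitem{JP} J. Jacod and P. Protter. \emph{Discretization of Processes}. Springer, 2012.
\bibitem{KL} S. W. P. Kim and A. Lamacraft. The planted directed polymer: inferring a random walk from noisy images. arXiv:2404.07263.
\bibitem{LeeSon} S. Lee and J. Song. Minimum density power divergence estimator for diffusion processes. \emph{Ann. Inst. Statist. Math.} 65, 2013.
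\bibitem{Man} C. Mancini. Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. \emph{Scand. J. Statist.} 36, 2009.
\bibitem{MY} R. D. Martin and V. J. Yohai. Influence functionals for time series. \emph{Ann. Statist.} 14, 1986.
\bibitem{MN} E. McCulloch and A. Nahum. Bayesian tracking of a diffusing target in two and three dimensions. arXiv:2609.00144.
\bibitem{NakShi} T. Nakagawa and Y. Shimizu. Robust estimation via $\gamma$-divergence for diffusion processes. arXiv:2603.04752.
\bibitem{NWB} R. Niu, P. Willett and Y. Bar-Shalom. Matrix CRLB scaling due to measurements of uncertain origin. \emph{IEEE Trans. Signal Process.} 49, 2001.
\bibitem{PD} M. Pivk and F. R. Le Diberder. sPlot: a statistical tool to unfold data distributions. \emph{Nucl. Instrum. Methods A} 555, 2005.
\end{thebibliography}

\end{document}
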